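\documentclass[preprint,authoryear,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\vol}{vol}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\ct}{c_{\mathrm{town}}}
\newcommand{\cc}{c_{\mathrm{city}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Optimal Towns Are Digitized Cities:\\ Shape, Cost, and the Absence of a Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{optimal $n$-town} is a set of $n$ grid points with the least possible sum of pairwise distances. An \emph{optimal city} is its continuous counterpart of volume~1. We determine the shape of large optimal towns for every norm and every dimension $d\ge2$. The optimal city is unique, and an optimal town consists of the grid points in a scaled copy of it, except in a layer whose thickness is only $O(n^{-1/(3d)})$ grid units. The same holds for every town that cannot be improved by moving one point. For Manhattan distances in the plane, we show that the optimal cost is $\frac\psi2n^{5/2}-\kappa n^{3/2}-\Gamma(\sqrt n)\,n^{5/4}+O(n^{7/6})$, where $\Gamma$ is a positive almost periodic function. We also prove that the function describing the boundary of the city has no closed form.
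\end{abstract}

\begin{keyword}
average pairwise distance \sep integer points \sep limit shape \sep mass transport \sep closed-form solution
\end{keyword}
\end{frontmatter}

\section{Introduction}

How should $n$ points of the integer grid be chosen so that they are close to each other on average? This question arises when records are placed in a two-dimensional memory and when processors of a mesh are assigned to a job. \cite{town} call a set of $n$ grid points an \emph{$n$-town}, and they ask for its optimal shape.

For large $n$ one expects a town to resemble a \emph{city}, the solution of the corresponding problem for regions of given volume. However, the grid is felt exactly at the boundary, and in other grid problems the boundary of an optimal set can stray from its limit shape by many rows. The city itself is also poorly understood. Its differential equation for the Manhattan plane has been known since 1975, and it has only been solved numerically.

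In this paper we show that optimal towns follow the optimal city to within a vanishing fraction of one grid unit, in every norm and dimension. This precision yields three terms of the optimal cost in the Manhattan plane. We also show that the city curve cannot be given in closed form.

\subsection{Related Work}

\paragraph{Cities}
\cite{kmw} and \cite{city} derived a differential equation for the optimal city in the Manhattan plane. Its average distance is $\psi=0.650\,245\ldots$ \cite{blob} extended the variational calculation to planar $L_p$ norms. \cite{kmw} also gave placements on the grid whose average distance is within an additive constant of the optimum. This determines the total cost up to $O(n^2)$.

\paragraph{Towns}
\cite{alloc} studied towns in connection with processor allocation. \cite{town} showed that optimal towns in the Manhattan plane are convex, nearly symmetric, and of width $O(\sqrt n)$, and computed them in $O(n^{7.5})$ time. They also considered \emph{$n$-block cities}, which are unions of $n$ grid squares. From the optima for $n\le80$ they fitted the formulas
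\begin{equation}\label{eq:fit}
\ct(n)\approx\tfrac\psi2n^{5/2}-0.205\,n^{3/2},\qquad
\cc(n)\approx\tfrac\psi2n^{5/2}+0.115\,n^{3/2}.
\end{equation}
They left open how towns converge to the city, and whether $\ct(n)$ always stays below $\frac\psi2n^{5/2}$. They also pointed out that no closed form for the city curve is known, and that the continuous problem is unsolved in higher dimensions.

\paragraph{Fluctuations around Limit Shapes}
When only neighboring points interact, optimal planar configurations can differ from their limit shape in $\Theta(n^{3/4})$ points; see \cite{schmidt}, and \cite{ms} for higher dimensions. Upper bounds of this kind can be derived by inserting the discrete optimum into a continuous stability inequality \citep{cl,ckm}. Since this replaces points by cells, it does not resolve distances below one grid unit. We work with the equilibrium condition of a town instead of its cost.

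\paragraph{Mass Transport}
Our treatment of cities builds on the convexity of interaction energies along transport maps, due to \cite{mccann97}. The stability estimate adapts the method that \cite{fmp} developed for the isoperimetric inequality.

\paragraph{Grid Points in Convex Sets}
We use the classical Fourier method for counting grid points \citep{hlawka}, with the planar exponent of \cite{vdc}. Almost periodic error terms are familiar in this subject; see \cite{bleher}.

\paragraph{Closed Forms}
\cite{nishioka} and \cite{umemura} proved that the first Painlev\'e equation has no classical solutions by excluding invariant curves. We follow their strategy, combined with the idea of \cite{ziglin} to study the monodromy along a special solution.

\subsection{Our Results}

Fix a norm on $\R^d$, $d\ge2$, and let $N=n^{1/d}$. Up to translation there is exactly one optimal city $K$ (Theorem~\ref{thm:city}). Our main result is that every optimal $n$-town $S$ satisfies
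\begin{equation}\label{eq:shape}
\Z^d\cap\bigl((N-CN^{-1/3})K+t\bigr)\ \subseteq\ S\ \subseteq\ (N+CN^{-1/3})K+t
\end{equation}
for some $t\in\R^d$, where $C$ depends only on the norm (Theorem~\ref{thm:shape}). In the plane this leaves only $O(n^{1/3})$ points undecided, although the town has $\Theta(\sqrt n)$ boundary points. It suffices that $S$ cannot be improved by moving a single point. Other lattices are covered by a linear change of coordinates.

For the Manhattan norm, optimal towns are cheaper than optimal cities for every $n$ (Lemma~\ref{lem:below}). We find the second term of the cost in every dimension, and the third term in the plane (Theorem~\ref{thm:cost}). The true coefficients of $n^{3/2}$ for towns and block cities are $-\kappa$ and $+\kappa$ with the same $\kappa$, so the two formulas in~\eqref{eq:fit} cannot both be asymptotically correct.

Finally, the function describing the planar city curve cannot be obtained by algebraic operations, integration, and the solution of linear or first-order algebraic differential equations (Theorem~\ref{thm:closed}).

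\section{Properties of Locally Optimal Towns}\label{sec:towns}

We write $\norm\cdot$ for the given norm and $|\cdot|$ for the Euclidean norm. Balls are Euclidean. All implied constants depend only on $d$ and the norm. Unless stated otherwise, $n$ is sufficiently large, and
\[N=n^{1/d},\qquad \eta=N^{-4/3}.\]
The \emph{potential} and the \emph{cost} of a signed measure $\mu$ are
\[f_\mu(x)=\int\norm{x-y}\,d\mu(y),\qquad c(\mu)=\frac12\int f_\mu\,d\mu .\]
A finite set stands for its counting measure, and a region for Lebesgue measure on it. Their potentials are convex. We have
\begin{equation}\label{eq:expand}
c(\mu+\mu')=c(\mu)+\int f_\mu\,d\mu'+c(\mu').
\end{equation}
An \emph{$n$-town} is a set $S\subset\Z^d$ of $n$ points, and $\ct(n)$ is the least cost of an $n$-town. A town is \emph{locally optimal} if no move of one point to a free grid position lowers its cost.

We call an $n$-town $S$ \emph{regular} if it contains all grid points of its convex hull, has diameter $O(N)$, and satisfies
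\begin{equation}\label{eq:regular}
f_S(s)\le f_S(r)+O(N^{d-1})\qquad\text{for all }s\in S,\ r\in\Z^d\setminus S .
\end{equation}
The error term will accommodate block cities. Note that a set of $\Omega(n)$ grid points of diameter $O(N)$ has width $\Omega(N)$ in every direction. Hence its convex hull contains a ball of radius $\Omega(N)$.

\begin{lemma}\label{lem:regular}
Every locally optimal town is regular.
\end{lemma}
\begin{proof}
As observed by \cite{town}, moving $s$ to $r$ changes the cost by $f_S(r)-f_S(s)-\norm{r-s}$. Thus $f_S(s)<f_S(r)$, which gives~\eqref{eq:regular}. Since $f_S$ is convex, no free grid point lies in the convex hull of $S$.

It remains to bound the diameter. The function $f_S$ is $O(n)$-Lipschitz, and some free grid point lies within distance $O(N)$ of a minimum of $f_S$. Therefore
\begin{equation}\label{eq:flat}
f_S(s)\le\min_{\R^d} f_S+O(nN)\qquad\text{for all }s\in S.
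\end{equation}
Let $S'$ be a largest residue class of $S$ modulo $2\Z^d$, and let $D$ be its diameter in the given norm. We can cover $S'$ by $O(1)$ sets of diameter $D/4$. So there is $a\in S'$ such that $\Omega(n)$ points $s\in S'$ satisfy $\norm{s-a}\le D/4$. Choose $b\in S'$ with $\norm{a-b}\ge D/2$, and put $m=(a+b)/2$. The $\Omega(n)$ points $(s+b)/2$ belong to $S$ and lie within $D/8$ of $m$. Each of them contributes at least $D/2-2D/8$ to $f_S(a)+f_S(b)-2f_S(m)$, and no point contributes a negative amount. By~\eqref{eq:flat}, $D=O(N)$.

Hence the convex hull of $S'$ contains a ball of radius $\Omega(N)$. The convex hull of this ball and a point of $S$ at distance $L$ from its center contains $\Omega(LN^{d-1})$ grid points. They all belong to $S$, so $L=O(N)$. \qed
\end{proof}

We want to replace a regular town by a convex body with almost the same potential. Call a set \emph{round} if it is an intersection of balls of radius $O(1)$. The next lemma is a weighted form of the classical grid point estimate. We include a proof because neither our sets nor our weights need be smooth. We write $e(u)=\exp(-2\pi iu)$ and $\widehat\varphi(\xi)=\int\varphi(y)e(\xi\cdot y)\,dy$.

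\begin{lemma}\label{lem:count}
Let $A$ be round. Let $\varphi\ge0$ be convex and $O(1)$-Lipschitz on $\R^d$, with $\varphi=O(1)$ on $A$. Then
\[\frac1n\sum_{z\in A\cap\Z^d/N}\varphi(z)=\int_A\varphi+O(\eta).\]
\end{lemma}
\begin{proof}
First let $d=2$, and write $\xi=|\xi|\theta$. Along a boundary arc of length $s$, the outer normal $\nu$ of $A$ turns by $\Omega(s)$. The derivative of $\theta\cdot y$ along $\partial A$ is monotone on each of $O(1)$ arcs, and its absolute value exceeds $\delta$ outside two arcs of length $O(\delta)$. Let $a$ be a function whose size and total variation are $O(1)$. Integration by parts outside these two arcs, with $\delta=|\xi|^{-1/2}$, gives
\begin{equation}\label{eq:boundary}
\int_{\partial A}a(y)\,e(\xi\cdot y)\,ds=O\Bigl(\delta+\frac1{\delta|\xi|}\Bigr)=O(|\xi|^{-1/2}).
\end{equation}
By the divergence theorem,
\[-2\pi i|\xi|\,\widehat{\varphi1_A}(\xi)=\int_{\partial A}\varphi\,(\theta\cdot\nu)\,e(\xi\cdot y)\,ds-\int_A\partial_\theta\varphi\;e(\xi\cdot y)\,dy .\]
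The last integral is $O(1/|\xi|)$, since $\partial_\theta\varphi$ is bounded and monotone on every chord of direction $\theta$. Thus $\widehat{\varphi1_A}(\xi)=O(|\xi|^{-3/2})$.

The same bound holds for the inner and outer parallel sets $A^-$ and $A^+$ at distance $\eta$, which are also round. Let $\chi$ be a standard mollifier of radius $\eta$. Up to an error $O(\eta)1_A$, the function $\varphi1_A$ lies between $(\varphi1_{A^-})*\chi$ and $(\varphi1_{A^+})*\chi$. By Poisson summation, the normalized grid sums of both functions equal
\[\int_A\varphi+O(\eta)+O\Bigl(\sum_{k\in\Z^2\setminus0}\frac{|Nk|^{-3/2}}{(1+\eta N|k|)^{2}}\Bigr).\]
The last term is $O(N^{-3/2}(\eta N)^{-1/2})=O(\eta)$. This proves the planar case, uniformly for all translates of the grid.

For $d>2$, translate the grid by $t$ and apply the planar case to the sections parallel to a coordinate plane. These sections are round. It follows that the normalized sum changes by $O(\eta)$ when the two corresponding coordinates of $t$ change. Hence it is independent of $t$ up to $O(\eta)$. Its average over $t$ is $\int_A\varphi$. \qed
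\end{proof}

The unit ball of the norm need not be round. Roundness will come from the following bounds on the curvature of a potential.

\begin{lemma}\label{lem:curv}
Let $Q$ be a region of diameter $O(1)$.
\begin{enumerate}
\item[(a)] $f_Q$ is differentiable, and $f_Q(y)\le f_Q(x)+\nabla f_Q(x)\cdot(y-x)+O(|y-x|^2)$.
\item[(b)] Let $|v|=1$, $b>0$, and $W\subset v^\perp$. Suppose that every $a\in W$ satisfies $\norm a\le b\norm v/2$, and that $x-a+uv\in Q$ whenever $a\in W$ and $|u|\le2b$. Then $u\mapsto f_Q(x+uv)$ has second derivative at least $\norm v\vol_{d-1}(W)$ almost everywhere on $[-b,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Slice $Q$ by the lines $x-a+\R v$, $a\in v^\perp$. Each line contributes to $f_Q(x+uv)$ the convolution of $\varphi(u)=\norm{a+uv}$ with an indicator function. The measure $\varphi''$ is nonnegative and has mass $2\norm v$. So the second derivative of this contribution lies between $0$ and $2\norm v$, which proves~(a). For $a\in W$ and $|u|<b$ it is at least
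\[\frac{\varphi(b)+\varphi(-b)-2\varphi(0)}b\ge2\norm v-\frac{2\norm a}b\ge\norm v .\]
This proves~(b). \qed
\end{proof}

We will often change the level of a sublevel set. Suppose that $g$ is convex and $O(1)$-Lipschitz, that $\{g\le\tau\}$ has diameter $O(1)$, and that $g(x_0)\le\tau-\Omega(1)$. We then say that $g$ is \emph{steep} at level $\tau$. Near this level, $g$ grows at rate $\Theta(1)$ along each ray from $x_0$. In particular $|\nabla g|=\Theta(1)$ there. A small change $s$ of the level moves the boundary by $\Theta(|s|)$ along each ray, and changes the volume by $\Theta(|s|)$.

\begin{lemma}\label{lem:body}
Let $S$ be a regular $n$-town containing the origin. Let $\sigma$ be the uniform probability measure on $S/N$, and let $\lambda_0$ be the maximum of $f_\sigma$ on $S/N$. There is a round convex body $A\supseteq S/N$ such that
\begin{enumerate}
\item[(a)] $\vol A=1+O(\eta)$, and $f_A=f_\sigma+O(\eta)$ on every fixed bounded set;
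\item[(b)] $f_A=\lambda_0+O(\eta)$ on $\partial A$, and $f_A\le\lambda_0-\Omega(1)$ at some point of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the union of the cubes of side $1/N$ centered at the points of $S/N$, and let $g=f_Q$. We first claim that
\begin{equation}\label{eq:smooth}
g=f_\sigma+O(N^{-2})\qquad\text{on }\R^d.
\end{equation}
The second difference $\Delta_z(u)=\norm{z+u}+\norm{z-u}-2\norm z$ is nonnegative and convex in $u$. On the cube $[-\frac1{2N},\frac1{2N}]^d$ it is therefore at most $\sum_i\Delta_z(de_i/N)$, where $e_i$ is the $i$-th unit vector. Hence
\[0\le g(x)-f_\sigma(x)\le\frac1n\sum_{i=1}^d\sum_{s\in S}\Delta_{x-s/N}(de_i/N).\]
Over a full grid line parallel to $e_i$, the inner sum telescopes to $O(1/N)$. Only $O(N^{d-1})$ such lines meet $S$, and \eqref{eq:smooth} follows.

By \eqref{eq:regular} and \eqref{eq:smooth}, there is a constant $C$ such that the sets
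\[A'=\{g\le\lambda_0-CN^{-2}\},\qquad A=\{g\le\lambda_0+CN^{-2}\}\]
satisfy $A'\cap\Z^d/N\subseteq S/N\subseteq A$. They have diameter $O(1)$, since $g(x)\ge\norm x-O(1)$. The convex hull of $S/N$ contains a ball of radius $\Omega(1)$, on which $g\le\lambda_0+CN^{-2}$. The concentric ball of half the radius lies in $Q$. By Lemma~\ref{lem:curv}(b), its center $x_0$ satisfies $g(x_0)\le\lambda_0-\Omega(1)$. So $g$ is steep at level $\lambda_0$, and $\vol(A\setminus A')=O(N^{-2})$.

Next we show that $A$ is round; the proof for $A'$ is the same. Let $x\in\partial A$ have outer unit normal $\nu$. By Lemma~\ref{lem:curv}(a) and $|\nabla g(x)|=\Omega(1)$, the set $A$ contains the ball of some fixed radius $\rho>0$ centered at $x-\rho\nu$. All points of $\Z^d/N$ in $A'$ belong to $S/N$. Therefore $Q$ contains the concentric ball of radius $\rho-O(1/N)$.

Fix a small constant $\delta>0$. For a unit vector $v\perp\nu$, let
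\[W=\{a\in v^\perp:|a-\delta\nu|\le\delta/2\}.\]
For $a\in W$, the point $x-a$ is the point of the line $x-a+\R v$ nearest to the center of the ball, and its distance from the center is at most $\rho-\delta/2$. The radius is at least $\rho-\delta/4$. So $Q$ contains $x-a+uv$ for $|u|\le\sqrt{\rho\delta}/2$. Since $|a|\le3\delta/2$, Lemma~\ref{lem:curv}(b) applies with $b=\sqrt{\rho\delta}/4$ if $\delta$ is small enough. As $\nabla g(x)\cdot v=0$, we get
\[g(x+uv)\ge g(x)+\Omega(u^2),\]
first for $|u|\le b$, and then for all $u=O(1)$ by convexity.

Any $y\in A$ has the form $x+uv-\tau\nu$ for such a $v$ and some $0\le\tau=O(1)$. From $g(x)\ge g(y)\ge g(x+uv)-O(\tau)$ we obtain $\tau=\Omega(u^2)$. Hence $(x-y)\cdot\nu=\Omega(|x-y|^2)$. This says that $A$ lies in a ball of fixed radius that touches it at $x$. Thus $A$ is round.

Now apply Lemma~\ref{lem:count} to $A'$ and $A$, with $\varphi=1$ and with $\varphi(y)=\norm{x-y}$. This gives~(a). Together with~\eqref{eq:smooth} it gives $f_A=g+O(\eta)$ on $A$, which implies~(b). \qed
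\end{proof}

\section{Properties of Optimal Cities}\label{sec:cities}

A \emph{city} is a measurable set of volume~1. We call a convex body $K$ of volume~1 \emph{balanced} if $f_K$ has a constant value $\lambda$ on $\partial K$ and is smaller in the interior.

\begin{lemma}\label{lem:exist}
There is a round balanced body.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:body} to an optimal $n$-town for each large $n$. By Blaschke's selection theorem, along a subsequence the bodies $A$ converge to a convex body $K$ and the numbers $\lambda_0$ converge. The potentials converge locally uniformly, so $K$ is balanced. The touching balls of fixed radius pass to the limit, so $K$ is round. \qed
\end{proof}

We use the following facts \citep{brenier,mccann95,mccann97}. For cities $B$ and $E$ there is a map $T$, unique almost everywhere, that is the gradient of a convex function and carries Lebesgue measure on $B$ to Lebesgue measure on $E$. It is called the \emph{Brenier map}. Its inverse is the Brenier map from $E$ to $B$. If $B$ is convex, then on its interior the derivative $DT$ is a measure with values in the positive semidefinite matrices. The density $H$ of its absolutely continuous part has $\det H=1$ almost everywhere.

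Let $B$ be convex and $c(E)<\infty$, so that $T$ is integrable. Bound $\norm{T(x)-T(y)}$ from below by the tangent plane of the norm at $x-y$, and integrate over $B\times B$. Since the gradient of the norm is odd, we get
\begin{equation}\label{eq:tangent}
c(E)-c(B)\ge\int_B\nabla f_B(x)\cdot(T(x)-x)\,dx .
\end{equation}
By the inequality of arithmetic and geometric means, $\operatorname{tr}H\ge d$. So $m=\operatorname{div}(T(x)-x)$ is a nonnegative measure on the interior of $B$. If $g$ is convex, Lipschitz, and equal to $\tau$ on $\partial B$, then
\begin{equation}\label{eq:parts}
\int_B\nabla g(x)\cdot(T(x)-x)\,dx=\int(\tau-g)\,dm\ge0 .
\end{equation}
To see this, integrate by parts against $\max(\tau-g-\varepsilon,0)$, which has compact support in the interior of $B$, and let $\varepsilon\to0$.

\begin{lemma}[Stability]\label{lem:stable}
Let $K$ be balanced, let $E$ be a city of finite cost, and let $T$ be the Brenier map from $K$ to $E$. Then $\delta=c(E)-c(K)$ is nonnegative, and for some $t\in\R^d$,
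\[\int_K|T(x)-x-t|\,dx=O(\sqrt\delta+\delta).\]
The implied constant depends only on $K$ and the norm.
\end{lemma}
\begin{proof}
Let $w=\lambda-f_K$ on $K$, and let $U(x)=T(x)-x$. By \eqref{eq:tangent} and \eqref{eq:parts},
\[\delta\ge\int w\,dm\ge0 .\]
If $h_i$ are the eigenvalues of $H$, then $r=\operatorname{tr}H-d$ equals $\sum_i(h_i-1-\log h_i)$. Hence $|H-I|=O(\sqrt r+r)$. The singular part of $DT$ is positive semidefinite, so it is bounded by its trace. By the Cauchy--Schwarz inequality,
\[\int w\,d|DU|=O(\sqrt\delta+\delta).\]

It remains to show that $\int_K|U-t|=O(\int w\,d|DU|)$, where $t$ is the mean of $U$ on a fixed closed ball $Z$ in the interior of $K$. This is a weighted Poincar\'e inequality of the type studied by \cite{bs}. By mollifying on slightly smaller copies of $K$, we may assume that $U$ is smooth. Then
\[\int_K|U-t|=O\Bigl(\int_0^1\!\int_K\int_Z|DU(y)|\,dz\,dx\,ds\Bigr),\qquad y=(1-s)x+sz .\]
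Substitute $y$ for $x$ when $s\le\frac12$, and for $z$ when $s>\frac12$. Both Jacobians are bounded. Since $w$ is concave, $w(y)=\Omega(s)$. So a given $y$ occurs only for $s=O(w(y))$, and the inequality follows. \qed
\end{proof}

\begin{theorem}\label{thm:city}
For every norm there is exactly one optimal city $K$, up to translations and null sets. It is round and centrally symmetric, and its translates are the only balanced bodies.
\end{theorem}
\begin{proof}
Take $K$ from Lemma~\ref{lem:exist}. By Lemma~\ref{lem:stable}, every balanced body is optimal, and every optimal city is a translate of $K$. This applies in particular to $-K$. \qed
\end{proof}

From now on $K$ is centered at the origin, and $\lambda$ is the value of $f_K$ on $\partial K$.

\section{The Shape of a Town}\label{sec:shape}

The square root in Lemma~\ref{lem:stable} would cost us half of the precision gained in Section~\ref{sec:towns}. This loss disappears for bodies that are nearly balanced.

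\begin{lemma}\label{lem:nearly}
Let $B$ be a convex body of volume~1 and diameter $O(1)$. Let $g$ be a convex function that is constant on $\partial B$ and satisfies $|\nabla g-\nabla f_B|\le\varepsilon$ on $B$. Then $f_B=f_{K+t}+O(\varepsilon)$ on $\R^d$ for some $t$.
\end{lemma}
\begin{proof}
Let $\delta=c(B)-c(K)=O(1)$. By Lemma~\ref{lem:stable}, we can translate $K$ so that the Brenier map $T$ from $K$ to $B$ satisfies
\[J:=\int_K|T(x)-x|\,dx=\int_B|T^{-1}(x)-x|\,dx=O(\sqrt\delta).\]
Apply \eqref{eq:tangent} and \eqref{eq:parts} to $T^{-1}$:
\[-\delta\ge\int_B\nabla g(x)\cdot(T^{-1}(x)-x)\,dx-\varepsilon J\ge-\varepsilon J .\]
So $J^2=O(\varepsilon J)$, and $J=O(\varepsilon)$. By the triangle inequality, $|f_B-f_K|=O(J)$. \qed
\end{proof}

We say that an $n$-town \emph{fits at $t$} if it satisfies~\eqref{eq:shape} with $C=O(1)$. By Lemma~\ref{lem:count}, the layer between the two copies of $K$ in~\eqref{eq:shape} contains $O(\eta n)$ grid points. The \emph{digitized city} $D_t$ consists of the first $n$ grid points covered by $rK+t$ as $r$ grows, with ties broken arbitrarily. Again by Lemma~\ref{lem:count}, $D_t$ fits at $t$.

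\begin{theorem}\label{thm:shape}
For every norm and every $d\ge2$, each regular $n$-town, and in particular each locally optimal $n$-town, fits at some $t\in\R^d$. It differs from $D_t$ in $O(N^{d-4/3})$ points, and its cost is $(1+O(N^{-8/3}))\,c(D_t)$.
\end{theorem}
\begin{proof}
Translate the town $S$ so that it contains the origin, and take $\sigma$, $\lambda_0$, and $A$ from Lemma~\ref{lem:body}. By part~(b) of that lemma, $f_A$ is steep at level $\lambda_0$, and $A$ lies between the sublevel sets of $f_A$ at two levels $\lambda_0\pm O(\eta)$. Let $B$ be the sublevel set of $f_A$ of volume~1. Since $\vol A=1+O(\eta)$, the level of $B$ is $\lambda_0+O(\eta)$, and the symmetric difference of $A$ and $B$ has volume $O(\eta)$.

The gradient of the norm is bounded, so $|\nabla f_A-\nabla f_B|=O(\eta)$. We can thus apply Lemma~\ref{lem:nearly} with $g=f_A$. For some $t'=O(1)$, the four functions
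\[f_\sigma,\qquad f_A,\qquad f_B,\qquad f_{K+t'}\]
agree up to $O(\eta)$ on every fixed bounded set. In particular, $B$ lies between the sublevel sets of $f_{K+t'}$ at two levels $\lambda_0\pm O(\eta)$. As $\vol B=\vol K$, it follows that $\lambda_0=\lambda+O(\eta)$.

Consequently $f_{K+t'}\le\lambda+O(\eta)$ on $S/N$. By~\eqref{eq:regular}, $f_{K+t'}\ge\lambda-O(\eta)$ at all other points of $\Z^d/N$. Since $f_K$ is steep at level $\lambda$, this is~\eqref{eq:shape} with $t=Nt'$.

The signed measure $\mu=D_t-S$ has total mass zero and is supported on $O(\eta n)$ points of the layer. There $f_S=N^{d+1}(\lambda+O(\eta))$. So both $\int f_S\,d\mu$ and $c(\mu)$ are $O(\eta^2N^{2d+1})$. The last claim follows from~\eqref{eq:expand}, because $c(D_t)=\Theta(N^{2d+1})$. \qed
\end{proof}

\section{\boldmath The Cost of $n$-Towns and $n$-Block Cities}\label{sec:cost}

For the rest of the paper, the norm is the Manhattan norm. By uniqueness, $K$ has all symmetries of the cube. Let $\ell(u)$ be the $(d-1)$-volume of its section at $x_1=u$. These sections shrink as $|u|$ grows, and $\ell$ is continuous because $K$ is round. We have
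\begin{equation}\label{eq:F}
f_K(x)=\sum_iF(x_i),\qquad F''=2\ell .
\end{equation}
Put
\[\psi=2c(K),\qquad\kappa=\frac d{12}\int\ell(u)^2\,du,\qquad K_t=NK+t .\]
The optimal region $K_t$ of volume $n$ has cost $\frac\psi2N^{2d+1}$. We first confirm the inequality observed by \cite{town}, using the pipage rounding of \cite{as}.

\begin{lemma}\label{lem:below}
For every $n\ge1$, we have $\ct(n)<\frac\psi2N^{2d+1}$.
\end{lemma}
\begin{proof}
Choose $t$ uniformly in the unit cube, and move every point of $K_t$ to the nearest grid point. The expected Manhattan distance of any two points is unchanged. So for some $t$ we get masses $m_z\in[0,1]$ on the grid, with sum $n$ and cost at most $c(K_t)$. Some mass is fractional, since $K$ is round.

As long as one mass is fractional, there are two, say at $z$ and $z'$. Shifting an amount $\varepsilon$ between them changes the cost by a linear term minus $\varepsilon^2\norm{z-z'}$. In one of the two directions, the cost therefore decreases strictly until one of the masses reaches 0 or~1. Repeating this step yields an $n$-town. \qed
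\end{proof}

Let $w=\max(\lambda-f_K,0)$, and define
\[R(t)=\sum_{z\in\Z^d}w\Bigl(\frac{z-t}N\Bigr)-n\int w .\]
For a town $S$, let $\Lambda(S)=\frac16\sum_{i,j}|\{s\in S:s_i=j\}|^2$.

\begin{lemma}\label{lem:fitcost}
If the $n$-town $S$ fits at $t$, then
\begin{align*}
c(S)&=\tfrac\psi2N^{2d+1}-\kappa N^{2d-1}-N^{d+1}R(t)+O(N^{2d-5/3}),\\
\Lambda(S)&=2\kappa N^{2d-1}+O(N^{2d-2}).
\end{align*}
\end{lemma}
\begin{proof}
We expand $c(K_t+\mu)$ by~\eqref{eq:expand}, where $\mu=S-K_t$ has total mass zero. In the linear term we may subtract the constant $N^{d+1}\lambda$ from $f_{K_t}$. The sets $S$ and $K_t\cap\Z^d$ differ in $O(\eta n)$ points $z$, and at these points $f_K((z-t)/N)=\lambda+O(\eta)$. Hence
\[\int f_{K_t}\,d\mu=-N^{d+1}\bigl(R(t)+O(\eta^2n)\bigr)=-N^{d+1}R(t)+O(N^{2d-5/3}).\]

For the quadratic term, the identity $|a-b|=\int(1_{a\le u}-1_{b\le u})^2\,du$ gives
\[c(\mu)=-\sum_{i=1}^d\int M_i(u)^2\,du,\qquad M_i(u)=\mu\{x:x_i\le u\}.\]
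Consider $M=M_1$. We claim that $M(u)=O(\eta n)$ for $u\in\Z+\frac12$. By symmetry, assume $u\le t_1$. The set $K_t\cap\{x_1\le u\}$, together with its mirror image in the hyperplane $x_1=u$, is the intersection of two translates of $K_t$. After scaling by $1/N$, it is round. The reflection preserves the grid, and the hyperplane contains no grid point. So the claim follows from Lemma~\ref{lem:count}.

Let $c_j$ be the number of points of $S$ with $x_1=j$, and let $L(u)=N^{d-1}\ell((u-t_1)/N)$. For $|v|<\frac12$,
\[M(j+v)=M(j-\tfrac12)+L(j)\bigl(1_{v\ge0}-v-\tfrac12\bigr)+O(\varepsilon_j),\]
where $\varepsilon_j$ is $|c_j-L(j)|$ plus the variation of $L$ on $[j-\frac12,j+\frac12]$. The total variation of $L$ is $O(N^{d-1})$. So is the volume of the symmetric difference between $K_t$ and the union of the unit cubes centered at $S$. Hence $\sum_j\varepsilon_j=O(N^{d-1})$.

The sawtooth $1_{v\ge0}-v-\frac12$ has mean $0$ and mean square $\frac1{12}$. Since $M(j-\frac12)$ and $L(j)$ are $O(N^{d-1})$, we get
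\[\int M^2=\sum_jM(j-\tfrac12)^2+\frac1{12}\sum_jL(j)^2+O(N^{2d-2}).\]
The first sum is $O(N\eta^2n^2)=O(N^{2d-5/3})$. Both $\sum_jL(j)^2$ and $\sum_jc_j^2$ equal $N^{2d-1}\int\ell^2+O(N^{2d-2})$. Summing over the $d$ coordinates proves both formulas. \qed
\end{proof}

In the plane, let $\cc(n)$ be the least cost of a union of $n$ unit squares centered at grid points. \citet[Section~4]{town} showed that the union with center set $S$ has cost $c(S)+\Lambda(S)$. They also showed that for an optimal union, $S$ contains all grid points of its convex hull and has width and height at most $2\sqrt n+5$.

To describe the third term of the cost, we need the curvature of $K$ for $d=2$. By~\eqref{eq:F}, the curve $\partial K$ is $C^2$, and the Hessian of $f_K$ at a boundary point $(x,y)$ is $\operatorname{diag}(4|y|,4|x|)$. So the curvature is Lipschitz along $\partial K$. It is positive because $K$ is round. For $k\ne0$, let $x_k$ be the boundary point with outer normal direction $k$, and let $\rho_k$ be the radius of curvature there. Define
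\begin{gather*}
a_k=\frac{|\nabla f_K(x_k)|\sqrt{\rho_k}}{2\pi^2|k|^{5/2}},\qquad
b_k(N)=a_k\cos\Bigl(2\pi N\,k\cdot x_k-\frac\pi4\Bigr),\\
P(N,t)=\sum_{k\in\Z^2\setminus0}b_k(N)\cos(2\pi k\cdot t),\qquad
\Gamma(N)=-\min_tP(N,t).
\end{gather*}
The series converges absolutely and uniformly.

\begin{theorem}\label{thm:cost}
For the Manhattan norm in any dimension $d\ge2$,
\[\ct(n)=\tfrac\psi2n^{2+1/d}-\kappa n^{2-1/d}+O(n^{2-3/(2d)}).\]
In the plane,
\begin{align*}
\ct(n)&=\tfrac\psi2n^{5/2}-\kappa n^{3/2}-\Gamma(\sqrt n)\,n^{5/4}+O(n^{7/6}),\\
\cc(n)&=\ct(n)+2\kappa n^{3/2}+O(n).
\end{align*}
The function $\Gamma$ is uniformly almost periodic and lies between two positive constants.
\end{theorem}
\begin{proof}
An optimal town fits at some $t$, and for every $t$ some town fits at $t$. By Lemma~\ref{lem:fitcost},
\begin{equation}\label{eq:maxR}
\ct(n)=\tfrac\psi2N^{2d+1}-\kappa N^{2d-1}-N^{d+1}\max_tR(t)+O(N^{2d-5/3}).
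\end{equation}
First let $d=2$. Green's formula gives
\begin{equation}\label{eq:green}
-4\pi^2|\xi|^2\,\widehat w(\xi)=\int_{\partial K}|\nabla f_K|\,e(\xi\cdot x)\,ds-2\int_K(\ell(x_1)+\ell(x_2))\,e(\xi\cdot x)\,dx .
\end{equation}
The last integral is $O(1/|\xi|)$, because $\ell$ has bounded variation. By~\eqref{eq:boundary}, $\widehat w(\xi)=O(|\xi|^{-5/2})$. Poisson summation yields
\begin{equation}\label{eq:poisson}
\frac{R(t)}n=\sum_{k\ne0}\widehat w(Nk)\cos(2\pi k\cdot t)=O(N^{-5/2}).
\end{equation}
For $d>2$, this calculation applies uniformly to all sections of $w$ parallel to a coordinate plane, by~\eqref{eq:F}. The slicing argument of Lemma~\ref{lem:count} again gives $R(t)/n=O(N^{-5/2})$. This proves the first formula.

Return to $d=2$. The boundary integral in~\eqref{eq:green} has the two stationary points $\pm x_\xi$. By the method of stationary phase, it equals
\[2|\nabla f_K(x_\xi)|\sqrt{\rho_\xi/|\xi|}\,\cos\Bigl(2\pi\xi\cdot x_\xi-\frac\pi4\Bigr)+O\Bigl(\frac{\log|\xi|}{|\xi|}\Bigr).\]
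Lipschitz curvature suffices here. Indeed, near $x_\xi$ take the parameter $u$ with $\xi\cdot(x_\xi-x)=|\xi|u^2$. The amplitude $a(u)$, including $ds/du$, is Lipschitz. Replacing it by $a(0)$ leaves a Fresnel integral. The difference contributes $O(1/|\xi|)$ from $|u|\le|\xi|^{-1/2}$, and $O(|\xi|^{-1}\log|\xi|)$ from the rest, by one integration by parts. The arcs away from the stationary points contribute $O(1/|\xi|)$.

Inserting this into~\eqref{eq:poisson}, we get
\[-N^3R(t)=N^{5/2}P(N,t)+O(N^2\log N),\]
uniformly in $t$. With~\eqref{eq:maxR}, this proves the second formula.

Now let $S$ be the center set of an optimal block city. Moving one point changes $\Lambda(S)$ by $O(N)$, so $S$ satisfies~\eqref{eq:regular} and is regular. By Theorem~\ref{thm:shape} and Lemma~\ref{lem:fitcost}, $\Lambda=2\kappa N^3+O(N^2)$ both for $S$ and for an optimal town $S'$. The third formula follows from
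\[\ct(n)+\Lambda(S)\le\cc(n)\le\ct(n)+\Lambda(S').\]

The map $N\mapsto P(N,\cdot)$ is a uniform limit of trigonometric polynomials in $N$. Taking the minimum is 1-Lipschitz in the supremum norm, so $\Gamma$ is bounded and uniformly almost periodic. The function $t\mapsto P(N,t)+\Gamma(N)$ is nonnegative and has mean $\Gamma(N)$. Its Fourier coefficients therefore satisfy $|b_k(N)|\le\Gamma(N)$. The functions $\cos(\alpha-\frac\pi4)$ and $\cos(2\alpha-\frac\pi4)$ have no common zero. Taking $k=(1,0)$ and $k=(2,0)$ shows that $\inf\Gamma>0$. \qed
\end{proof}

The data of \cite{town} suggest $2\kappa\approx0.32$. Both coefficients in~\eqref{eq:fit} then lie $0.045$ below the true values $\mp\kappa$. This is consistent with the negative term of order $n^{5/4}$ that towns and block cities share. That term cancels in $\cc-\ct$, which agrees with their observation that the difference fluctuates much less than either cost.

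\section{The City Curve Has No Closed Form}\label{sec:closed}

Let $d=2$, and scale $K$ so that its part in the first quadrant has area~1. Let $y=y(x)>0$ describe the boundary in this quadrant. Let $p$ be the area of the part to the left of $x$, and $q$ the area of the part below $y(x)$. These two parts cover the quarter city and overlap in a rectangle of area $xy$. The gradient of the potential at $(x,y)$ is $(4p,4q)$, and it is normal to the boundary. With $p'=y$, we recover the equation of the city curve in the form
\begin{equation}\label{eq:ode}
y'=-\frac pq,\qquad q'=xy',\qquad p=1+xy-q .
\end{equation}
In particular, $y$ is analytic, and $q=(1+xy)/(1-y')$.

By a \emph{field} we mean a field of meromorphic functions on a small disk in the domain of $y$ that contains $\C(x)$ and is closed under differentiation. A function has a \emph{closed form} if it lies in the last member of a tower of fields
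\[\C(x)=\F_0\subseteq\F_1\subseteq\dots\subseteq\F_r\]
in which each step either has transcendence degree at most~1, or is generated by a fundamental system of solutions of a linear differential equation over the previous field. Steps of the first kind allow algebraic functions, exponentials, logarithms, integrals, elliptic functions, and all solutions of first-order algebraic differential equations. Steps of the second kind allow, for example, Bessel and hypergeometric functions. These operations may be nested.

The system~\eqref{eq:ode} has the special solution $y=-x$, $p=q=(1-x^2)/2$. It does not describe a city, but it is the key to the proof. For any solution, put $\zeta=p-(1-x^2)/2$, so that $\zeta'=y+x$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:zeta}
q\,\zeta''-x\zeta'+2\zeta=0,\qquad q=\frac{1-x^2}2+x\zeta'-\zeta .
\end{equation}
Its linearization at $\zeta=0$ is the Legendre equation
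\begin{equation}\label{eq:legendre}
(1-x^2)\zeta''-2x\zeta'+4\zeta=0 .
\end{equation}
At infinity, \eqref{eq:legendre} has solutions of order $x^\beta$, where $\beta^2+\beta-4=0$. Both roots $\beta=(-1\pm\sqrt{17})/2$ are irrational.

\begin{lemma}\label{lem:alg}
The function $y$ is not algebraic.
\end{lemma}
\begin{proof}
Otherwise $y$, $p$, and $q$ are algebraic, and some branch of the nonconstant function $y$ has a pole. We expand them in Puiseux series there.

Suppose that the pole lies at a finite point $x_0$, where $y$ has order $s^{-\alpha}$ with $s=|x-x_0|$ and $\alpha>0$. From $p'=y$ we get $p=O(s^{1-\alpha}+1)$. So $q=-p/y'=O(s^2+s^{1+\alpha})$, and $q'\to0$. But $q'=xy'$ is unbounded, even if $x_0=0$.

Hence the pole lies at infinity, and $y\sim bx^\alpha$ with $\alpha>0$ and $b\ne0$. Then $q\sim\alpha p$, so $y'\to-1/\alpha$. This forces $\alpha=1$ and $b=-1$, and thus $\zeta=o(x^2)$. We have $\zeta\ne0$, since $y\ne-x$. So $\zeta$ has a leading term of rational exponent $\beta<2$. The leading terms of~\eqref{eq:zeta} give $\beta^2+\beta-4=0$, a contradiction. \qed
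\end{proof}

\begin{lemma}\label{lem:indep}
If $y$ is transcendental over a field $\F$, then $y$ and $q$ are algebraically independent over $\F$.
\end{lemma}
\begin{proof}
Otherwise the relations between $y$ and $q$ form a principal ideal of $\F[Y,Q]$, generated by a nonconstant polynomial $\Phi$. In this proof, let $P=1+xY-Q$. Consider the derivation
\[X=Q\,\partial_x-P\,(\partial_Y+x\,\partial_Q),\]
where $\partial_x$ differentiates the coefficients. Along solutions of~\eqref{eq:ode}, $X$ acts as $q\,\frac d{dx}$. So $X\Phi=G\Phi$ for some polynomial $G$, which has degree at most~1. We derive a contradiction in four steps.

\emph{We may assume that $G\in\F$.} Let $\Phi_j$ be the homogeneous part of $\Phi$ of degree $j$ in $Y,Q$. Write the top part as $Q^iV$, where $Q$ does not divide $V$. Scale $\Phi$ so that $V$ is monic in $Y$. The terms of highest degree give $Q\,\partial_xV=G_1V$, where $G_1$ is the linear part of $G$. So $G_1=aQ$ and $\partial_xV=aV$ for some $a\in\F$. Since $V$ is monic, $a=0$.

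\emph{$G$ is an integer.} Use $P$ and $Q$ as coordinates over $\F$. We have
\[XP=Q(P+Q-1)/x,\qquad XQ=-xP,\qquad Xa=a'Q\quad\text{for }a\in\F .\]
Up to terms of higher degree in $P,Q$, the derivation $X$ thus acts as the $\F$-linear derivation with $P\mapsto-Q/x$ and $Q\mapsto-xP$. The latter has the eigenvectors $Q\mp xP$ with eigenvalues $\pm1$, so all its eigenvalues on polynomials are integers. The part of $\Phi$ of lowest degree in $P,Q$ is an eigenvector with eigenvalue $G$.

\emph{$\Phi$ lies in $\C[x,Y,Q]$.} We have
\[Q\,\partial_x\Phi=G\Phi+P\,(\partial_Y+x\,\partial_Q)\Phi .\]
The part of degree $j+1$ in $Y,Q$ expresses the coefficients of $\partial_x\Phi_j$ as linear combinations, over $\C[x]$, of those of $\Phi_{j+1}$ and $\Phi_{j+2}$. By downward induction on $j$, all coefficients are polynomials in $x$.

\emph{No such polynomial exists.} Along the special solution, $\Phi$ becomes a polynomial $\phi(x)$ with $(1-x^2)\phi'=2G\phi$. Comparing degrees shows that $\phi$ is constant and $G\phi=0$. So $\Phi-\phi$ also satisfies $X(\Phi-\phi)=G(\Phi-\phi)$, and it vanishes on the special solution. Write it as a polynomial in $x,\zeta,\zeta'$, and let $H$ be its nonzero homogeneous part of lowest degree $k\ge1$ in $\zeta,\zeta'$. By~\eqref{eq:zeta}, along every solution of~\eqref{eq:legendre} we have $(1-x^2)\frac d{dx}H=2GH$. Therefore
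\[\Bigl(\frac{1-x}{1+x}\Bigr)^{G}H(x,\zeta,\zeta')\]
is constant along each solution. This expression is rational in $x$. So it defines a nonzero form of degree $k$ on the two-dimensional solution space of~\eqref{eq:legendre} that is invariant under monodromy.

At $x=1$, both exponents of~\eqref{eq:legendre} are 0, so the local monodromy is unipotent and not the identity. An invariant form must then be the $k$-th power of a linear form. The monodromy at infinity multiplies this linear form by a $k$-th root of unity. This is impossible, since both exponents at infinity are irrational. \qed
\end{proof}

\begin{theorem}\label{thm:closed}
The function $y(x)$ that describes the boundary of the optimal city in the Manhattan plane has no closed form, on any interval.
\end{theorem}
\begin{proof}
We show by induction that $y$ is transcendental over every field of a tower. Lemma~\ref{lem:alg} is the base case. Let $y$ be transcendental over $\F$, and let $\F'$ be the next field. Suppose that $y$ is algebraic over $\F'$. Then so are $y'$ and $q$. By Lemma~\ref{lem:indep}, $\F'$ has transcendence degree at least~2 over $\F$. This settles steps of the first kind.

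For a step of the second kind we use the differential Galois correspondence \citep[Chapter~1]{ps}. The Galois group $\mathcal G$ of $\F'/\F$ is a linear algebraic group. Let $\mathcal H$ be a connected closed subgroup of dimension~1, with fixed field $\F''$. Then $\F'$ has transcendence degree~1 over $\F''$, and $\F''$ is algebraically closed in $\F'$. By the first case, $y$ is algebraic over $\F''$. So the coefficients of its minimal polynomial over $\F'$ are algebraic over $\F''$, and hence fixed by $\mathcal H$. These subgroups generate the identity component of $\mathcal G$, whose fixed field is algebraic over $\F$. Thus $y$ is algebraic over $\F$, a contradiction. \qed
\end{proof}

\section{Outlook}

We have shown that an optimal town is a digitized copy of the optimal city up to a layer of thickness $O(N^{-1/3})$. We do not claim that this exponent is best possible. It comes from Lemma~\ref{lem:count}, and the analogy with the Gauss circle problem suggests $N^{-1/2+o(1)}$ in the plane. Correspondingly, we expect the error $O(n^{7/6})$ in Theorem~\ref{thm:cost} to be $n^{1+o(1)}$.

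Theorem~\ref{thm:shape} describes a planar optimal town, up to $O(n^{1/3})$ points, by the $O(\log n)$ bits needed for $n$ and an approximation of $t$. Whether the exact cost can be computed in time polynomial in $\log n$, as asked by \cite{town}, remains open.

Finally, Theorem~\ref{thm:closed} concerns the function $y(x)$. It does not exclude every parametric or implicit representation of the curve, and it does not cover the cities of dimension three and higher.

\end{document}
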